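\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\large\bf High cumulants and complex exponents\\ in the random field Ising model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the stability of the dimensional reduction fixed point of the random field Ising model, in dimension $d=6-\epsilon$, against multi-replica interactions of arbitrary degree. The first order anomalous dimensions computed so far for such interactions are real and non-negative. We show that neither property is general. The $k$-th cumulant of the random field mixes with a family of Gram determinants, whose one-loop problem is solved exactly for every $k$. The lowest anomalous dimension is $-(k-3)(k-4)\epsilon/18$; taken at face value, it makes the cumulants relevant beyond $k\simeq54/\epsilon$. Another infinite family of interactions has complex exponents, already at order $\epsilon$. The leading terms at large $k$ are summed by a periodic orbit, and the exponent of the cumulant cannot vanish as long as this orbit is real. An approximate solution indicates that it becomes complex near $k\simeq1.8/\epsilon$, with a growing real part. For branched polymers the anomalous dimensions of the higher cumulants are all positive.
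\end{abstract}
\newpage

Perturbation theory gives to the random field Ising model (RFIM) in dimension $d$ the exponents of the pure model in dimension $d-2$ \cite{AIM,Young,PS79}. This is known to be wrong in three dimensions \cite{Imbrie,BK}, and the cause has long been sought among the interactions which couple several replicas. Br\'ezin and De Dominicis \cite{BD} wrote the one-loop flow of the five quartic couplings, and concluded that the fixed point is unstable at first order in $\epsilon=6-d$. It was then recognized that their four new couplings have higher dimensions than the usual one, and that they are irrelevant near $d=6$ when the number of replicas is set to zero \cite{MS,KRT}.

The question thus moved to interactions of higher degree. Feldman \cite{Feldman} found that the operators $\sum_{ab}(\phi_a-\phi_b)^j$ have no anomalous dimension at order $\epsilon$, and a negative one, proportional to $j^2$, at order $\epsilon^2$. He inferred an instability for $j$ of order $1/\epsilon^2$. The functional renormalization group predicts instead that the fixed point is lost near $d=5.1$ \cite{TTB}. The most systematic perturbative study is that of Kaviraj, Rychkov and Trevisani \cite{KRT,Fate}, who classified the replica symmetric perturbations and treated the lowest ones, together with several infinite families. All the first order anomalous dimensions of these families are positive or zero, so that any danger seemed to begin at order $\epsilon^2$.

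We show here that it begins at order $\epsilon$, and with the most elementary perturbation of the model: a departure of the random field from a Gaussian law. The cumulant of order $k$, which for $k=4$ is the fifth coupling of \cite{BD}, contains scaling operators with the anomalous dimensions
\[
\gamma_{k,r}=-\frac{\epsilon}{18}(k-1-r)(k+r-6),\qquad r=0,1,\dots,\min(6,k-1).
\]
Negative values appear with the sixth cumulant, and they grow like $k^2$. We also show that the stability matrix has complex eigenvalues at order $\epsilon$, for instance for a three-replica interaction of degree ten. The closest earlier result is that of Hogervorst, Rychkov and van Rees \cite{HRR}. In a computer study of the pure theory they found complex anomalous dimensions for some evanescent operators, i.e.\ operators which vanish in four dimensions. The operators considered below do not vanish in six dimensions, and they are allowed perturbations of the RFIM.

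These results are exact at first order in $\epsilon$, for any fixed degree. When extrapolated they give an instability at degree $1/\epsilon$ instead of $1/\epsilon^2$, and we therefore examine that regime as well. There our conclusion, that the instability is replaced by complex exponents, rests in part on an approximation; we prove neither the stability nor the instability of the fixed point against all operators.

\section{The basic action}

With the notation $\sigma_k=\sum_{a=1}^n\phi_a^k$ of \cite{BD}, the average over a random field with cumulants $c_k$ gives
\begin{equation}
S=\int d^dx\Big\{\sum_a\Big[\frac12(\nabla\phi_a)^2+\frac{\mu}{2}\phi_a^2+\frac{u}{4!}\phi_a^4\Big]-\sum_{k\ge2}\frac{c_k}{k!}\,\sigma_1^k\Big\}.
\end{equation}
We keep to a symmetric distribution, so that $k$ is even. Following Cardy \cite{Cardy} we write $\phi_1=\varphi+\omega/2$ and $\phi_a=\varphi-\omega/2+\chi_a$ for $a\ge2$, with $\sum\chi_a=0$. The fields $\varphi,\chi,\omega$ have the canonical dimensions $d/2-2$, $d/2-1$, $d/2$, and at $n=0$
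\begin{equation}
\sigma_1=\omega,\qquad \sigma_2=2\varphi\omega+\chi^2 .
\end{equation}
The term of lowest dimension in a replica symmetric operator is called its leader. We shall use the following result of \cite{KRT} (see also \cite{KT}, section 2.2). Leaders mix among themselves, and a coupling varies with the length scale $L$ as $L^{-\Omega}$, where $\Omega+d$ is the scaling dimension of its leader in the critical theory
\begin{equation}\label{cardy}
{\cal L}=\nabla\varphi\cdot\nabla\omega-\frac12\omega^2+\frac12(\nabla\chi)^2+g\Big(\frac16\omega\varphi^3+\frac14\varphi^2\chi^2\Big).
\end{equation}
Here $c_2$ has been scaled to one, $g=uc_2$, and $\chi$ has $n-2=-2$ independent components. At the fixed point $g=64\pi^3\epsilon/3$ to lowest order. If $\chi$ is traded for a pair of anticommuting fields, (\ref{cardy}) becomes the theory of Parisi and Sourlas \cite{PS79}, a $\Phi^4$ theory for the superfield $\Phi=\varphi+\cdots+\theta\bar\theta\omega$.

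Operators are taken modulo total derivatives and equations of motion. At order $g$ an operator meets a single vertex. If they are joined by two lines the number of fields is conserved; with three lines it is lowered by two; to raise it requires the order $g^2$. The first order matrix of anomalous dimensions is thus triangular in the number of fields, and only its diagonal blocks are needed. The dimension of the field is not corrected at this order and, as in the pure theory \cite{KWP}, a block is a sum over the pairs of fields,
\begin{equation}\label{Gamma}
\Gamma=\frac{\epsilon}{3}\sum_{i<j}\Pi_{ij}.
\end{equation}
The operator $\Pi$ takes the logarithmic divergence of the bubble attached to the pair. It is normalized to one on $\Phi^2$, whose anomalous dimension is $\epsilon/3$.

In superspace an operator is a symmetric polynomial in the supermomenta $Q_i$ of its fields, with $\sum Q_i=0$ and $Q_i^2=0$. Let the pair carry $P/2\pm q$. With a Feynman parameter $\rho$ we have $q=\ell+(\rho-\frac12)P$, and the denominator of the bubble is $[\ell^2+\rho(1-\rho)P^2]^2$. The invariant integrals over $\ell$ are those of dimension $d-2=4$. Since $\int_0^1(\rho-\frac12)^2d\rho=\frac1{12}$ and $-\frac24\int_0^1\rho(1-\rho)d\rho=-\frac1{12}$, the action of $\Pi$ on a polynomial of degree two in $q$ is
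\begin{equation}\label{avg}
1\to1,\qquad q^A\to0,\qquad q^Aq^B\to\frac1{12}\big(P^AP^B-P^2g^{AB}\big),
\end{equation}
where $g^{AB}$ is the metric of superspace.

\section{The cumulants of the random field near six dimensions}

The $k$-th cumulant adds $\omega^k$ to (\ref{cardy}), and it may be treated entirely in superspace. A supermomentum has an ordinary part $p_i$ and an anticommuting part $\eta_i,\bar\eta_i$. With a suitable normalization
\begin{equation}
Q_i\cdot Q_j=b_{ij}+f_{ij},\qquad b_{ij}=p_i\cdot p_j,\qquad f_{ij}=\bar\eta_i\eta_j+\bar\eta_j\eta_i .
\end{equation}
Let us give different weights to the two parts, and consider the $k\times k$ matrix
\begin{equation}
M_{ij}=\alpha b_{ij}+\beta f_{ij}=Q_i\cdot{\cal M}Q_j .
\end{equation}
Its rows sum to zero. Its principal minors of order $k-1$ are therefore all equal to one polynomial $F$, which is symmetric in the $Q_i$. We define the operators $O_t$ by
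\begin{equation}\label{F}
F=\sum_{t=0}^{k-1}\alpha^t\beta^{k-1-t}\,O_t .
\end{equation}
A principal minor of $f$ of order $s$ is equal to $(s+1)!\prod\bar\eta_i\eta_i$, since the permutations contribute a factor two for each of their cycles. Thus $O_0$ is proportional to $\prod_{i<k}\bar\eta_i\eta_i$, the vertex of $\int d\theta d\bar\theta\,\Phi(\partial_\theta\partial_{\bar\theta}\Phi)^{k-1}$. This is $\omega^k$, up to a constant.

We now apply $\Pi_{12}$ to $F$, written as the minor which omits the index 2. Since $P=-(Q_3+\cdots+Q_k)$, we may replace $Q_1$ by $q$ in this determinant. Let $F_{12}$ be the determinant of the matrix $M_{ll'}$ with $l,l'\ge3$, and $C_{ll'}$ its cofactors. Then
\begin{equation}\label{border}
F=F_{12}\;q\cdot{\cal M}q-\sum_{l,l'\ge3}C_{ll'}\,(Q_l\cdot{\cal M}q)(q\cdot{\cal M}Q_{l'}),
\end{equation}
which is quadratic in $q$, so that (\ref{avg}) is all that we need. The term $P^AP^B$ gives the same determinant with $P$ in place of $q$, and this vanishes. The term $g^{AB}$ turns $q\cdot{\cal M}q$ into the supertrace $6\alpha-2\beta$ of ${\cal M}$, and the product in the sum into $Q_l\cdot{\cal M}^2Q_{l'}=\alpha^2b_{ll'}+\beta^2f_{ll'}$. Now $\sum C_{ll'}b_{ll'}=\partial_\alpha F_{12}$, $\sum C_{ll'}f_{ll'}=\partial_\beta F_{12}$ and $P^2=2Q_1\cdot Q_2$. Hence
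\begin{equation}\label{pair}
\Pi_{12}F=-\frac16\,(Q_1\cdot Q_2)\,{\cal A}F_{12},\qquad
{\cal A}=6\alpha-2\beta-\alpha^2\partial_\alpha-\beta^2\partial_\beta .
\end{equation}

The sum over the pairs follows from Kirchhoff's matrix-tree theorem. If the off-diagonal elements of $M$ are taken as independent variables, $F$ is the sum over the spanning trees of the products of the $-M_{ij}$, and $\partial F/\partial M_{ij}=-F_{ij}$. As $(\partial_\alpha+\partial_\beta)M_{ij}=Q_i\cdot Q_j$, we have
\begin{equation}
-\sum_{i<j}(Q_i\cdot Q_j)F_{ij}=(\partial_\alpha+\partial_\beta)F .
\end{equation}
The family (\ref{F}) is thus closed under $\Gamma$, whatever the value of $k$:
\begin{equation}\label{closed}
\Gamma F=\frac{\epsilon}{18}\,{\cal A}\,(\partial_\alpha+\partial_\beta)F .
\end{equation}
Expanding in $\alpha$ and $\beta$ we obtain
\begin{equation}\label{tri}
\begin{split}
\frac{18}{\epsilon}\,\Gamma O_t={}&(7-t)\big[tO_t+(k-t)O_{t-1}\big]\\
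&-(k-t)\big[(t+1)O_{t+1}+(k-1-t)O_t\big],
\end{split}
\end{equation}
with $O_{-1}=O_k=0$.

Before diagonalizing we must know which of these operators are different from zero. Each term of $O_t$ contains a minor of $b$ of order $t$, so that $O_t$ vanishes in six dimensions for $t>6$. This agrees with the factor $7-t$ in (\ref{tri}). The operators with $t\le t_*=\min(6,k-1)$ are independent for $k\ge4$. Indeed $O_t$ has degree $2(k-1-t)$ in the anticommuting variables, and the conditions $p_i^2=-f_{ii}$ can only produce terms of higher degree. In a linear combination the operator with the largest $t$ therefore cannot be cancelled, provided that it does not vanish for generic complex null vectors $p_i$ of zero sum. For $t=0$ this is clear. The operator $O_1$ contains $b_{12}\,\bar\eta_1\eta_2\prod_{2<i<k}\bar\eta_i\eta_i$ with a non-zero coefficient. For $2\le t\le t_*$ the coefficient of $\prod_{t<i<k}\bar\eta_i\eta_i$ in $O_t$ is $(k-t)!$ times the Gram determinant of $p_1,\dots,p_t$, which is not zero.

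The diagonalization is immediate in the variables $\xi=\alpha-\beta$ and $\beta$, in which $\partial_\alpha+\partial_\beta$ becomes $\partial_\beta$, and
\begin{equation}
{\cal A}=4\beta+6\xi-(\xi^2+2\xi\beta)\partial_\xi-\beta^2\partial_\beta .
\end{equation}
We write $F=\sum_r\xi^r\beta^{k-1-r}G_r$, i.e.\ $G_r=\sum_t\binom{t}{r}O_t$, and (\ref{closed}) takes the triangular form
\begin{equation}\label{bi}
\frac{18}{\epsilon}\,\Gamma G_r=(k-1-r)(6-k-r)\,G_r+(k-r)(7-r)\,G_{r-1}.
\end{equation}
The anomalous dimensions are therefore
\begin{equation}\label{main}
\gamma_{k,r}=-\frac{\epsilon}{18}\Big[\Big(k-\frac72\Big)^2-\Big(r-\frac52\Big)^2\Big],\qquad r=0,\dots,t_*,
\end{equation}
which is the formula announced above. All of them are present in the flow of the cumulant. Indeed the coefficient of $O_{t+1}$ in (\ref{tri}) never vanishes, so that the repeated action of $\Gamma$ on $O_0$ generates the whole family.

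For $k=4$ we find $\epsilon/3$, $\epsilon/9$, $0$, $0$. The first value belongs to the operator with four fields and six derivatives of the pure theory, and it agrees with the known one \cite{Liendo}. The vanishing of $\gamma_{k,k-1}$ is also known for $k=2$ (the stress tensor) and for $k=3$ \cite{Fate}. For $k=6$ we find $0$, $-2\epsilon/9$ and $-\epsilon/3$, each of them twice, and for $k\ge8$ the seven values are negative. The lowest is always that of $r=2$ and $r=3$. By (\ref{bi}) these two form a Jordan block, so that at this order the power of $L$ is multiplied by a logarithm. Since $\omega^k$ has the canonical dimension $kd/2$, the lowest eigenvalue of the stability matrix in this family is
\begin{equation}\label{Omega}
\Omega_k=(k-2)\Big(3-\frac\epsilon2\Big)-\frac{(k-3)(k-4)}{18}\,\epsilon+o(\epsilon).
\end{equation}
However small $\epsilon$ may be, these two terms have a negative sum for $k$ larger than about $54/\epsilon$. This is an extrapolation of the same kind as Feldman's, but it occurs one order earlier, and within the supersymmetric theory itself.

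One might have expected dimensional reduction to forbid negative values, since the one-loop operator of the pure theory is positive in four dimensions \cite{KWP}. But under reduction $G_0$ becomes the Gram determinant of $k-1$ ordinary momenta, familiar as the Galileon vertex \cite{NRT}. For $k\ge6$ it vanishes in four dimensions, and so do the other minors of that order. These are evanescent operators in the sense of \cite{HRR}, and positivity says nothing about them. In superspace the minors of $f$ do not vanish at any order, and the same operators are physical.

\section{Complex exponents}

We turn to the interactions which cannot be written in superspace. With $v=(\phi_a+\phi_b)/2$, and even integers $m\ge2$, $j\ge4$, consider
\begin{equation}\label{three}
\begin{gathered}
\sigma_1\sum_{ab}v^{m-1}(\phi_a-\phi_b)^j,\qquad
\sum_{ab}v^{m-2}(\nabla v)^2(\phi_a-\phi_b)^j,\\
\sigma_2\sum_{ab}v^{m-2}(\phi_a-\phi_b)^j .
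\end{gathered}
\end{equation}
The first and the last are polynomials in the $\sigma_k$, like the couplings of \cite{BD}. The leader of $\sum_{ab}(\phi_a-\phi_b)^j$ is \cite{KRT}
\begin{equation}
T=\sum_{l=2}^{j-2}(-1)^l\binom jl\Big(\sum_a\chi_a^l\Big)\Big(\sum_b\chi_b^{j-l}\Big).
\end{equation}
If we set $W=\varphi\omega$, $K=(\nabla\varphi)^2$, $X=\chi^2/2$ and
\begin{equation}
(A_1,A_2,A_3)=\varphi^{m-2}\,T\times(W,K,X),
\end{equation}
the leaders of (\ref{three}) are $A_1$, $A_2$ and $2(A_1+A_3)$.

We need $\Pi$ in terms of the fields of (\ref{cardy}), for which $\langle\varphi\varphi\rangle=1/p^4$, $\langle\varphi\omega\rangle=1/p^2$, $\langle\chi\chi\rangle=1/p^2$ and $\omega=-\nabla^2\varphi$. Let $I_{ss'}[V]$ be the logarithmic divergence of $\int d^6p\,V/(p^{2s}(P-p)^{2s'})$, normalized by $I_{21}[1]=1$. A Feynman parameter gives
\begin{equation}
I_{21}[p]=P/3,\qquad I_{11}[1]=-P^2/3,\qquad I_{22}[1]=I_{22}[p]=0,
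\end{equation}
and $I_{s0}=I_{0s}=0$. We read from the vertex that a pair with the momentum dependence $V$ goes into
\begin{equation}
\begin{split}
\varphi\varphi&:\quad I_{22}[V]\,(W+X)+\tfrac12\big(I_{21}[V]+I_{12}[V]\big)\varphi^2,\\
\varphi\chi&:\quad I_{21}[V]\,\varphi\chi,\\
\chi_a\chi_b&:\quad \tfrac12 I_{11}[V]\,\delta_{ab}\,\varphi^2,
\end{split}
\end{equation}
where $\delta_{ab}$ is the metric of the space of the $\chi$'s, of trace $-2$. Therefore $\Pi=1$ on $\varphi^2$, $\varphi\nabla\varphi$ and $\varphi\chi$, while
\begin{equation}\label{rules}
\begin{gathered}
\chi\nabla\varphi\to\tfrac13\nabla(\varphi\chi),\qquad
\omega\chi\to\tfrac13\nabla^2(\varphi\chi),\qquad
\chi_a\chi_b\to\tfrac13\delta_{ab}(K-W),\\
W\to\tfrac23W+\tfrac13K+X,\qquad K\to\tfrac43K-\tfrac13W+X .
\end{gathered}
\end{equation}

The pairs of $\chi$'s act as the Laplacian $\partial_\chi^2$, and $\partial_\chi^2(XT)=2(j-1)T+X\partial_\chi^2T$. The terms in $\partial^2_\chi T$ may be dropped. For $j=4$ they are absent, since $T=6(\chi^2)^2$ is harmonic. For $j\ge6$ they have fewer than $j$ fields $\chi$ outside of $O(n-2)$ invariant bilinears. As (\ref{cardy}) is $O(n-2)$ invariant, such operators generate only operators of the same kind, whereas $T$, which is not divisible by $\chi^2$, is not of this kind. The mixing with them is triangular, and it does not affect the eigenvalues.

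The only other operator produced by (\ref{rules}) is eliminated by an integration by parts,
\begin{equation}
\varphi^{m-1}\nabla\varphi\cdot\nabla T\simeq A_1-(m-1)A_2 .
\end{equation}
Summing over the pairs we then find
\begin{equation}
\Gamma=\frac\epsilon9\Big[\frac32(m-2)(m+2j+1)+B\Big],
\end{equation}
with
\begin{equation}
\begin{split}
BA_1&=(2j-m+6)A_1-(m-1)A_2+3(m-1)A_3,\\
BA_2&=A_1+(2j-2m+6)A_2+3A_3,\\
BA_3&=(j-1)(A_2-A_1).
\end{split}
\end{equation}
The combination $A_1-(m-1)A_2$ is an eigenvector of $B$, with the eigenvalue $2j-2m+7$. Modulo this vector we are left with the equation $\lambda^2-(2j-m+5)\lambda+3(j-1)(m-2)=0$, and the two other anomalous dimensions are
\begin{equation}\label{pm}
\begin{split}
\gamma_\pm=\frac\epsilon{18}\Big[&3(m-2)(m+2j+1)+2j-m+5\\
&\pm\sqrt{(2j-m+5)^2-12(j-1)(m-2)}\,\Big].
\end{split}
\end{equation}
As a check we may set $T=1$, $j=0$. The square root is then $m+1$, and we recover $m(m-1)\epsilon/6$ and $(m-2)(3m+1)\epsilon/18$, the values of the pure theory for $m$ fields with spin zero and spin two \cite{KWP}.

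For $j\ge4$ the discriminant need not be positive. The simplest case is $m=6$, $j=4$, in which the leaders have the canonical dimension $16-5\epsilon$, and
\begin{equation}
\Omega_\pm=10+\frac{115\pm i\sqrt{95}}{18}\,\epsilon+o(\epsilon).
\end{equation}
At large degree the exponents are complex in the whole sector $8-\sqrt{60}<m/j<8+\sqrt{60}$. For small $\epsilon$ the imaginary part cannot be removed by higher orders. The flow of these couplings thus spirals into the fixed point, with oscillations periodic in $\ln L$.

\section{Cumulants of order $1/\epsilon$}

The descent of (\ref{Omega}) cannot go on indefinitely, as an argument in the manner of \cite{Chayes} shows. On a lattice of $L^d$ sites, let us multiply the Gaussian weight of each field $h_x$ by $1+c_kH_k(h_x)/k!$, where $H_k$ is the Hermite polynomial. The $H_k(h_x)$ are orthogonal. By the Schwarz inequality, the derivative at $c_k=0$ of the average of an observable bounded by one is at most $(L^d/k!)^{1/2}$. A coupling which acts on such an observable as $L^{-\Omega}$ must then have $\Omega\ge-d/2$. This does not exclude an instability, but it shows that higher orders have to intervene.

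When $\epsilon k$ is of order one, the terms $\epsilon^lk^{l+1}$ are all comparable. We sum them by the semiclassical method of \cite{Badel,ABS}: to leading order in $1/k$, the dimension of an operator made of $k$ identical fields is the energy of a periodic classical solution, in the variable $\ln|x|$, whose action variable is equal to $k$. The fields $\chi$ contribute only to the next order. After integration over $\omega$ the action is $\frac12\int(-\nabla^2\varphi+g\varphi^3/6)^2$. We substitute
\begin{equation}
\varphi=i\sqrt{6/g}\;\frac{w(\tau)}{|x|},\qquad |x|=e^{i\tau},
\end{equation}
and obtain, up to a total derivative, the Lagrangian $9\Lambda/(32\epsilon)$, where
\begin{equation}
\Lambda=\frac12\big(\ddot w+3w-w^3\big)^2-2\dot w^2 .
\end{equation}
The small oscillations have the frequencies 1 and 3. The first one corresponds to the operators $\varphi^k$. The second one is $\varphi\propto x^2$, i.e.\ a constant $\omega$, and it corresponds to $\omega^k$. For $w=A\cos\nu\tau+C\cos3\nu\tau+\cdots$ the average over a period is
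\begin{equation}\label{avL}
\begin{split}
\bar\Lambda={}&\frac14(\nu^2-1)(\nu^2-9)A^2+\frac38(\nu^2-3)A^4+\frac5{32}A^6\\
&+\frac94(9\nu^2-1)(\nu^2-1)C^2+\frac32(\nu^2-1)A^3C+\cdots .
\end{split}
\end{equation}
It must be stationary in the amplitudes, and then
\begin{equation}\label{BS}
\frac{32}{9}\,\epsilon k=\frac{\partial\bar\Lambda}{\partial\nu},\qquad
\Omega_k=k\nu-\frac{9\bar\Lambda}{32\epsilon},\qquad
\frac{d\Omega_k}{dk}=\nu .
\end{equation}
Near $\nu=3$ we have, to lowest order, $A^2=8\epsilon k/27$, $\nu=3-3A^2/8$ and $C=-A^3/240$. Inserting these values in $\Omega_k$, which is stationary, we find
\begin{equation}\label{series}
\Omega_k=3k-\frac{\epsilon k^2}{18}-\frac{89}{14580}\,\epsilon^2k^3+O(\epsilon^3k^4).
\end{equation}
The second term confirms (\ref{main}) by an independent route, and the third is the leading part of the two-loop correction. The same calculation near $\nu=1$ gives $k+\epsilon k^2/6-17\epsilon^2k^3/324$, the known result for $\varphi^k$ \cite{ABS}.

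The two-loop term has the same sign as the first, and seems to hasten the instability. However the last equation (\ref{BS}) shows that $\Omega_k$ increases with $k$ as long as the orbit is real, since its frequency is then positive. On this branch the exponent can never come back to zero. An instability would require the real orbit to disappear first.

To go further we neglect the higher harmonics; from here on the results of this section are estimates. The equations reduce to
\begin{equation}\label{HB}
\begin{gathered}
(\nu^2-1)(\nu^2-9)+3(\nu^2-3)A^2+\frac{15}8A^4=0,\\
\frac{32}9\,\epsilon k=\nu A^2\Big(\nu^2-5+\frac34A^2\Big).
\end{gathered}
\end{equation}
They reproduce the second term of (\ref{series}) exactly, and the third within three percent. The right hand side of the second equation has a maximum, about $6.5$, at $\nu^2\simeq6.4$. The real orbit therefore ends at $\epsilon k\simeq1.8$, long before $54$, and $\nu$ becomes complex.

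For ${\rm Re}\,\nu\ge2$ the solution $A^2$ stays close to $0.45(9-\nu^2)$, which gives
\begin{equation}
\frac{32}{9}\,\epsilon k\simeq0.3\,\nu(\nu^2-3)(9-\nu^2).
\end{equation}
On the half-line ${\rm Re}\,\nu=2$, ${\rm Im}\,\nu>0$, the phase of this polynomial lies strictly between $0$ and $2\pi$. The complex solution cannot cross that line, and ${\rm Re}\,\Omega_k$ remains larger than $2k$. At large $\epsilon k$ one has $\Omega_k\simeq1.4\,k(\epsilon k)^{1/5}e^{\pm i\pi/5}$. The neglected amplitude is $C/A\simeq-A^2/(27\nu^2-3)$, which is below one percent at the maximum and below two percent at infinity. We thus expect that the high cumulants remain irrelevant, and that their exponents are complex beyond $k\simeq1.8/\epsilon$. We have not obtained a bound on the higher harmonics which would turn this into a proof.

\section{Branched polymers}

It is natural to ask whether negative anomalous dimensions occur as well in the $\phi^3$ theory of branched polymers \cite{PS81,KT}, for which dimensional reduction is successful. We now set $d=8-\epsilon$, and the reduced theory is that of the Lee-Yang edge, with $\gamma_\Phi=-\epsilon/18$ \cite{Fisher}. The first order matrix is again a sum over pairs, to which $k\gamma_\Phi$ must be added. By rotation invariance in superspace, the term of a pair multiplies the component of relative spin $l$ by a constant $e_l$. Since (\ref{border}) is quadratic in $q$, only $e_0$ and $e_2$ are needed. The equation of motion requires the dimension of $\Phi^2$ to exceed that of $\Phi$ by two, and the stress tensor has no anomalous dimension. Hence
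\begin{equation}
e_0=\frac\epsilon2-\gamma_\Phi=\frac{5\epsilon}9,\qquad e_2=-2\gamma_\Phi=\frac\epsilon9,
\end{equation}
and on the operators (\ref{F})
\begin{equation}
\Gamma=-\frac{k\epsilon}{18}+\sum_{i<j}\Big[\frac\epsilon9+\frac{4\epsilon}9\,\Pi_{ij}\Big].
\end{equation}
Here $\Pi$ is the projection on spin zero, given by (\ref{avg}) with $20$ in place of $12$. The calculation of section 2 is unchanged, except that the supertrace is now $8\alpha-2\beta$. The eigenvalues of $\sum\Pi_{ij}$ become $(k-1-r)(8-k-r)/10$, and for any $k\ge3$, even or odd,
\begin{equation}
\gamma_{k,r}=\frac\epsilon{90}\Big[5k(k-2)+4(k-1-r)(8-k-r)\Big],\qquad r\le\min(8,k-1).
\end{equation}
For $k=3$, $r=2$ this is $\epsilon/6$, in agreement with the value found in \cite{Fate} for that operator. The product $(k-1-r)(8-k-r)$ is at least $-(k-4)(k-5)$, so that
\begin{equation}
\gamma_{k,r}\ge\frac\epsilon{90}\,(k^2+26k-80)>0 .
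\end{equation}
The negative term which governs the cumulants of the RFIM is still present, but it is outweighed by the interaction of the pairs of spin two, which the $\phi^4$ theory lacks at this order. For branched polymers the first order correction to the dimension of every higher cumulant is positive.

\end{document}
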